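# One- and two-sided linear chance constraints without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one- and two-sided linear chance constraints are convex for an arbitrary log-concave random vector, once the violation probability is small enough that each relevant marginal density has fallen from its peak by a fixed factor at the corresponding tail quantiles. The factor is $3/e^2$ for one-sided constraints, which is optimal, and $1/e$ for two-sided constraints. No symmetry, independence or smoothness is assumed, and the result extends to heavy-tailed convex measures of tail index greater than one. We deduce eventual convexity for every continuous log-concave density, and thresholds that do not depend on the dimension. We also show that central symmetry, which makes the one-sided constraint convex, does not do so for the two-sided constraint at any level.

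## 1 Introduction

A chance constraint [5] requires an inequality with random data to hold with prescribed probability. If the randomness is confined to the right-hand side, Prékopa's theory [24] shows that log-concavity of the distribution makes the feasible set convex. Much less is known when random coefficients multiply the decision variables, even for the single constraint

$$\mathbb P(x^T\xi\le b)\ge 1-\epsilon. \tag{1}$$

For $\epsilon\le\frac12$, constraint (1) is convex in $(b,x)$ if $\xi$ is Gaussian [15], and more generally if $\xi$ is log-concave and *centrally symmetric* [16]. The latter result rests on a theorem of Meyer and Reisner [22], which Bobkov [2] extended to symmetric heavy-tailed laws. Without symmetry, (1) can be nonconvex for every $\epsilon$.

One therefore asks for *eventual convexity* [13], that is, convexity for all $\epsilon$ below a threshold. The results of this kind that we know concern elliptical laws [17, 25], constraints in which decisions and randomness separate [13, 17], or parametric skewed families [27]. Related asymptotic results cover regularly varying [6] and log-normal [10] laws, and uniform laws on smooth convex bodies [18].

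Lubin, Bienstock and Vielma [20] studied the two-sided constraint

$$\mathbb P(a\le x^T\xi\le b)\ge 1-\epsilon, \tag{2}$$

and proved that it is convex in $(a,b,x)$ for Gaussian $\xi$ and $\epsilon\le\frac12$. They expected the same for elliptical log-concave laws and left more general distributions open. Conic reformulations are known for worst-case versions of (2) over classes with given moments [12, 26], but these do not address a fixed distribution.

In this work we treat (1) and (2) for general log-concave $\xi$. In Section 3 we prove that (1) is convex if, for each admissible $x$, the upper $\epsilon$-quantile of $x^T\xi$ lies beyond the point where its density has fallen to $3/e^2$ times its maximum. Constraint (2) is convex if the same holds in both tails with the factor $1/e$. The criterion involves only one-dimensional marginals, and it has an analogue for heavy tails. To our knowledge, it is the first convexity criterion for either constraint that applies to log-concave laws without symmetry or parametric structure.

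In Section 4 we derive thresholds on $\epsilon$. For example, for independent exponential, Erlang or Rayleigh coefficients and $x\ge0$, constraint (1) is convex for $\epsilon\le0.089$ in every dimension. In Section 5 we show that $3/e^2$ is optimal, that the range of heavy tails is optimal, and that the symmetric theorem of [16, 22] has no two-sided analogue.

## 2 Motivation

In the chance-constrained optimal power flow model of [1], the flow on a line has the form $f_0+x^T\xi$. Here $\xi$ is the vector of wind forecast errors, and $f_0$ and $x$ depend affinely on the decisions. The capacity limit on the line is a constraint of the form (2). Wind output lies between zero and the installed capacity, so the errors are bounded and typically skewed. The Gaussian model is used because it gives a convex problem, and we would like to know whether convexity survives a more faithful model.

The same question arises elsewhere. Let $Q(x)$ be the $(1-\epsilon)$-quantile of $x^T\xi$, so that (1) reads $Q(x)\le b$. In risk management $Q$ is the Value-at-Risk of the portfolio $x$, and its convexity is the subadditivity property that Value-at-Risk lacks in general. In geometry, convexity of $Q$ means that all hyperplanes cutting off mass $\epsilon$ support a single convex set, Dupin's floating body [23].

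## 3 Convexity of linear chance constraints

The main result of this section is Theorem 1. Its proof reduces to an inequality between parallel slices of a planar density. We write $t_+=\max(t,0)$.

### 3.1 Distributions and their tails

**Definition 1.** Let $1\le\nu\le\infty$. A random vector in $\mathbb R^n$ belongs to $\mathcal C_\nu$ if its density is $e^{-V}$ (for $\nu=\infty$) or $V^{-(n+\nu)}$ with $V>0$ (for $\nu<\infty$). Here $V$ is convex and lower semicontinuous, and may take the value $+\infty$.

Thus $\mathcal C_\infty$ is the log-concave class. For finite $\nu$ we obtain Borell's $(-1/\nu)$-concave measures. These include the multivariate Student and Pareto laws of tail index $\nu$, and their restrictions to convex sets.

**Lemma 1.** *Let $\xi\in\mathcal C_\nu$.*

(a) *Every surjective affine image of $\xi$ belongs to $\mathcal C_\nu$.*

(b) *For nonempty convex sets $A,B$ and $t\in[0,1]$, we have $\mathbb P(\xi\in(1-t)A+tB)\ge\min\{\mathbb P(\xi\in A),\mathbb P(\xi\in B)\}$.*

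(c) *$V(z)\ge c|z|-C$ for some $c,C>0$. If $\nu<\infty$, then $V(z)\ge c(1+|z|)$ for some $c>0$.*

*Proof.* See [2, 4, 24]. ∎

In particular, a univariate density in $\mathcal C_\nu$ is bounded and quasi-concave. It is positive and continuous in the interior of its support.

**Definition 2.** Let $X\in\mathcal C_\nu$ be real, with density $p$ and $M=\max p$. For $\theta\in(0,1)$ put

$$r_\theta=\sup\{r: p(r)\ge\theta M\},\qquad \tau_\theta(X)=\mathbb P(X>r_\theta).$$

The tail mass $\tau_\theta$ is invariant under increasing affine maps. For an exponential variable it equals $\theta$, and for a Gaussian variable $\tau_{1/e}\approx0.079$.

**Lemma 2.** *If $X_j\to X$ in distribution, all in $\mathcal C_\nu$, then $\liminf_j\tau_\theta(X_j)\ge\tau_\theta(X)$.*

*Proof.* Let $0<\epsilon<\tau_\theta(X)$, and choose $r_\theta<r'<r$ with $\mathbb P(X>r)>\epsilon$. On $J'=[r',r]$ we have $p\le p(r')<\theta M$. There is an interval $J$ to the left of $r'$ on which $\theta p>p(r')$. Hence

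$$\mathbb P(X\in J')/|J'|<\theta\,\mathbb P(X\in J)/|J|.$$

For large $j$ the same holds for $X_j$, so its density satisfies $p_j(u')<\theta p_j(u)$ for some $u\in J$ and $u'\in J'$. By quasi-concavity, $p_j<\theta\max p_j$ on $[u',\infty)$. Thus $\tau_\theta(X_j)\ge\mathbb P(X_j>r)>\epsilon$ for large $j$. ∎

For the rest of this section $\nu>1$, and

$$\theta_1=\frac3{e^2},\quad\theta_2=\frac1e\quad(\nu=\infty),\qquad\quad\theta_1=\theta_2=\Big(\frac{\nu-1}{\nu+1}\Big)^{\nu+1}\quad(\nu<\infty). \tag{3}$$

### 3.2 A second-order condition

**Definition 3.** A planar density $f(s,y)$ in $\mathcal C_\nu$ is *regular* if $V$ is finite, smooth and Lipschitz. For such $f$ we write

$$p(s)=\int f(s,y)\,dy,\qquad I_s(R)=-\int R(y)\,\partial_sf(s,y)\,dy.$$

By Lemma 1(c), a regular density satisfies $f+|\nabla f|\le C(1+|s|+|y|)^{-k}$ for some $k>3$. This justifies the differentiations under the integral sign below. The one-sided part of the next lemma is the quantile formula of Gouriéroux, Laurent and Scaillet [11].

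**Lemma 3.** *Let $(X,Y)$ have a regular density. Let $a(t)<b(t)$ be $C^2$ functions for which $\mathbb P(a(t)\le X+tY\le b(t))$ is constant. Write $a,b$ for their values at $0$, and $\alpha,\beta$ for their derivatives at $0$. Then*

$$\int(y-\alpha)f(a,y)\,dy=\int(y-\beta)f(b,y)\,dy, \tag{4}$$

$$p(b)b''(0)-p(a)a''(0)=I_b\big((y-\beta)^2\big)-I_a\big((y-\alpha)^2\big). \tag{5}$$

*If instead $\mathbb P(X+tY\le b(t))$ is constant, then (4) and (5) hold with the terms involving $a$ deleted.*

*Proof.* The function $\mathbb P(X+tY\le b(t))$ has derivative $\int(b'(t)-y)f(b(t)-ty,y)\,dy$. Its second derivative at $0$ is therefore $p(b)b''(0)-I_b((y-\beta)^2)$. The same formulas hold for $a(t)$. ∎

Our task is to show that (4) makes the right side of (5) nonnegative. We will match the two slices against each other as far as possible. What remains is a weight of the following kind, familiar from robust statistics [14].

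### 3.3 Two inequalities in one dimension

**Definition 4.** Let $-\infty\le\beta_1<\beta<\beta_2\le\infty$. The *Huber weight* with these parameters is

$$R(y)=\tfrac12\big[(y-\beta)^2-(y-\beta_2)_+^2-(\beta_1-y)_+^2\big].$$

It is *quadratic* if $\beta_1=-\infty$ and $\beta_2=\infty$. It is *balanced* for a function $g\ge0$ if $\int R'g=0$. We put $\Lambda=2-\log3$ if $R$ is quadratic, and $\Lambda=1$ otherwise.

Note that $R'$ is $y-\beta$ clipped to $[\beta_1-\beta,\beta_2-\beta]$, and that $0\le(y-\beta)R'\le2R$.

**Lemma 4.** *Let $R$ be balanced for $e^{-y}$ on $[0,w]$, and put $z=\log\dfrac{R(0)}{R(w)e^{-w}}$. Then $0<z<w$ and*

$$\Xi(z,w):=\frac{w-z}{e^z-1}+\log\frac{1-e^{-z}}{1-e^{-w}}\le\Lambda.$$

*Proof.* Let $\omega(v)=v+2\sinh v$, so that $\omega'\ge3$. We first prove that

$$w\le\omega(z),\qquad\text{and }\ w\le3z\ \text{ if $R$ is quadratic.} \tag{6}$$

Balance forces $0<\beta<w$. Put $\zeta=w-\beta$ and

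$$B=\int_0^\beta|R'|e^{-y}\,dy=\int_\beta^wR'e^{-y}\,dy.$$

Then $z=z_1+z_2$, where

$$e^{-z_1}=\frac B{R(0)}=\mathbb Ee^{-\beta U_1},\qquad e^{z_2}=\frac{Be^w}{R(w)}=\mathbb Ee^{\zeta U_2}.$$

Here $U_1$ and $U_2$ have densities on $[0,1]$ proportional to $|R'(\beta u)|$ and $R'(w-\zeta u)$. In particular $0<z<w$.

Each of these densities is proportional to $\min(1-u,\delta)$ for some $\delta>0$. So $U_1$ and $U_2$ stochastically dominate the variable $U$ with density $2(1-u)$, whose mean is $\frac13$. With $\psi(t)=\log\mathbb Ee^{t(U-1/3)}\ge0$, we obtain

$$z_1\ge\beta/3-\psi(-\beta),\qquad z_2\ge\zeta/3+\psi(\zeta). \tag{7}$$

*The case $\zeta\ge\beta$.* For odd $j$,

$$\mathbb E(U-\tfrac13)^j=\frac{2(2^{j+2}-3j-5)}{3^{j+2}(j+1)(j+2)}\ge0.$$

Hence $\psi(-\beta)\le\psi(\beta)\le\psi(\zeta)$, and (7) gives $w\le3z\le\omega(z)$. This covers quadratic $R$, for which $\beta$ is the mean of a decreasing density on $[0,w]$.

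*The case $\zeta<\beta$.* Suppose that $w>\omega(z)$. Then $w-z>2w/3>2\beta/3$. With $d=\max(\beta_1,0)$, it follows that

$$\beta^2-d^2=2R(0)=2R(w)e^{z-w}\le\beta^2e^{-2\beta/3}. \tag{8}$$

We claim that $\omega(z_1)\ge\beta$. By (7) this gives $\omega(z)\ge\omega(z_1)+3z_2\ge w$, a contradiction.

Suppose first that $v:=\beta/3\le\frac12$. Both $R/|R'|$ and $e^{-y}$ decrease on $(0,\beta)$. Integration by parts, Chebyshev's association inequality for the measure $|R'|\,dy$, and (8) give

$$e^{z_1}-1=\frac{\int_0^\beta Re^{-y}}{\int_0^\beta|R'|e^{-y}}\ge\frac{\int_0^\beta R}{\int_0^\beta|R'|}=\frac\beta3+\frac{d^2}{3(\beta+d)}\ge v+\frac v2(1-e^{-2v}).$$

For $v\le\frac12$,

$$\tfrac v2(1-e^{-2v})\ge(1-e^{-1})v^2\ge4(\sqrt e-\tfrac32)v^2\ge e^v-1-v.$$

So $z_1\ge\beta/3$, and the claim follows.

Suppose next that $\beta>\frac32$, and put $h=(\beta+d)/2$. By (8), $d\ge\beta/2$. Hence $h>1$ and

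$$\beta-h=\frac{\beta^2-d^2}{2(\beta+d)}\le\frac{\beta e^{-2\beta/3}}3\le\frac1{2e}.$$

We have $R(0)=(\beta-d)h$, and by concavity $B=\int_d^\beta(1-e^{-u})\,du\le(\beta-d)(1-e^{-h})$. Thus

$$e^{z_1}\ge\frac h{1-e^{-h}}\ge\max(h,\,1+h/2).$$

The function $\omega(\log v)=\log v+v-1/v$ is increasing and concave in $v$. For $h\ge2$ we get $\omega(z_1)-h\ge\log h-1/h\ge\log2-\frac12$. For $1\le h\le2$, the concave function $\omega(\log(1+h/2))-h$ has endpoint values $\log\frac32-\frac16$ and $\log2-\frac12$, and the second is smaller. Since $\log2-\frac12>\frac1{2e}$, the claim follows in both ranges. This proves (6).

The function $\Xi$ increases in $w$ for $w\ge z$, so it remains to evaluate it at the bounds in (6). With the convex function $L(t)=\log\frac{\sinh(t/2)}{t/2}$, we have the identity

$$\Xi(z,w)=\frac wz-1-\log\frac wz-\big[L(w)-L(z)-L'(z)(w-z)\big].$$

Hence $\Xi(z,3z)\le2-\log3$. Next put $u=e^{-z}\in(0,1)$. Then

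$$\Xi(z,\omega(z))=1+u+\log\frac{1-u}{1-ue^{u-1/u}}.$$

This is at most $1$ exactly when $ue^{-1/u}\le e^{-u}-1+u$, which follows from

$$ue^{-1/u}\le u^2/e\le u^2\int_0^1(1-t)e^{-ut}\,dt=e^{-u}-1+u.\qquad∎$$

We pass to general log-concave functions by the localization method of Lovász and Simonovits [19], in the following form due to Fradelizi and Guédon [9]. Let $F$ and $G$ be continuous on a compact interval. Among log-concave probability measures $\mu$ on this interval with $\int G\,d\mu\ge0$, the minimum of $\int F\,d\mu$ is attained either at a point mass, or at a measure with log-affine density on a subinterval and $\int G\,d\mu=0$.

**Lemma 5.** *Let $R$ be a Huber weight and $c>0$. Let $T:\mathbb R\to\mathbb R$ be $C^1$, with $T'/R$ extending to a positive continuous function on $\mathbb R$. Put*

$$\Psi=R\log\frac R{cT'}+R\,(T'-2+\Lambda)+R'\,(T-y)+c.$$

*If $R$ is balanced for a log-concave function $g$ supported on a compact interval, then $\int\Psi g\ge0$.*

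*Proof.* The function $\Psi$ is continuous and $\Psi(\beta)=c>0$. So for large $K$, the function $F=\Psi+KR'$ is nonnegative on the part of the interval where $R'\ge0$. Localization with this $F$ and $G=R'$ reduces the claim to balanced $g=e^{-\gamma y}$ on an interval.

The case $\gamma=0$ follows from the others by letting $\gamma\to0$ and moving one endpoint to keep the balance. If $\gamma\ne0$, we replace $y$, $T$, $R$, $c$ by $\gamma(y-y_0)$, $\gamma(T-y_0)$, $\gamma^2R$, $\gamma^2c$, which multiplies $\Psi$ by $\gamma^2$. We may therefore assume that $g=e^{-y}$ on $[0,w]$.

Put $A=\int Rg$, $m=\int g=1-e^{-w}$, and $H(y)=R(y)g(y)+\int_y^wR'g$. By balance and integration by parts,

$$\int\Psi g=\int\Big[Rg\log\frac R{cT'}+HT'\Big]+(\Lambda-2)A-\int yR'g+cm.$$

The inequality $t\ge1+\log t$ gives

$$HT'\ge Rg\Big(1+\log\frac{HT'}{Rg}\Big),\qquad cm\ge A\Big(1+\log\frac{cm}A\Big).$$

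Therefore

$$\int\Psi g\ge\Lambda A+A\log m+\int Rg\log\frac HA-\int y\,(Rg)'.$$

Now $H'=-Rg$, $H(0)=R(0)$ and $H(w)=R(w)e^{-w}$. With $z$ as in Lemma 4 and $\rho=1/(e^z-1)$, this yields $H(w)=\rho A$ and $H(0)=(1+\rho)A$. Hence

$$\int Rg\log\frac HA=A\int_\rho^{1+\rho}\log t\,dt=A\big[\rho z-\log(1-e^{-z})-1\big],$$

$$\int y\,(Rg)'=A(\rho w-1).$$

Altogether $\int\Psi g\ge A(\Lambda-\Xi(z,w))\ge0$ by Lemma 4. ∎

### 3.4 Comparison of slices

The first comparison is between a slice and a heavier slice to its left. As in the transport proof of the Prékopa–Leindler inequality, we couple the two by a monotone map.

**Lemma 6.** *Let $f$ be regular, let $s_0<b$, and let $R$ be a Huber weight balanced for $f(b,\cdot)$. Suppose that $p(b)\le\theta_2p(s_0)$, or that $R$ is quadratic and $p(b)\le\theta_1p(s_0)$. Then $I_b(R)\ge0$.*

*Proof.* Put $g=f(b,\cdot)$, $g_0=f(s_0,\cdot)$ and $A=\int Rg$. Let $T$ be the increasing $C^1$ bijection of $\mathbb R$ with

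$$g_0(T)\,T'=p(s_0)\,Rg/A. \tag{9}$$

Since $V$ lies between two functions of linear growth, a comparison of the tails of $g_0$ and $Rg$ gives $|T(y)|\le C(1+|y|)$. We may therefore integrate by parts:

$$-\int Rg'(T-y)=\int g\big[R'(T-y)+R(T'-1)\big]. \tag{10}$$

Convexity of $V$ gives

$$(b-s_0)\,\partial_sV(b,y)\ge V(b,y)-V(s_0,T)+\partial_yV(b,y)\,(T-y). \tag{11}$$

Let $\nu=\infty$, and put $c=A/p(b)$. By (9),

$$V(b,y)-V(s_0,T)=\log\frac R{cT'}+\log\frac{p(s_0)}{p(b)}.$$

Multiply (11) by $Rg$, integrate, and use (10). With $\Psi$ as in Lemma 5, the result is

$$(b-s_0)I_b(R)\ge A\Big[\log\frac{p(s_0)}{p(b)}-\Lambda\Big]+\int\Psi g.$$

The bracket is nonnegative by hypothesis. The function $\Psi g$ is integrable, and $\mathbb R$ is exhausted by compact intervals on which $R$ is balanced for $g$. So $\int\Psi g\ge0$ by Lemma 5.

Let $\nu<\infty$, and put $k=\nu+2$. Multiplying (11) by $kRg/V(b,y)$ and integrating gives

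$$(b-s_0)I_b(R)\ge kA-\int Rg\,\frac{kV(s_0,T)}{V(b,y)}-\int Rg'(T-y).$$

By (9) and the arithmetic-geometric mean inequality,

$$\frac{kV(s_0,T)}{V(b,y)}=k\Big(\frac{AT'}{p(s_0)R}\Big)^{1/k}\le T'+(k-1)\Big(\frac A{p(s_0)R}\Big)^{1/(k-1)}.$$

By balance,

$$\int R'g\,(T-y)=\int R'g\,(T-T(\beta))-\int R'g\,(y-\beta)\ge-2A.$$

Combining these with (10) and Hölder's inequality, we obtain

$$(b-s_0)I_b(R)\ge A\Big[\nu-1-(\nu+1)\big(p(b)/p(s_0)\big)^{1/(\nu+1)}\Big]\ge0.\qquad∎$$

The second comparison concerns half-lines and needs no assumption on $p$. Its proof uses McCann's displacement interpolation [21].

**Lemma 7.** *Let $f$ be regular and $a<b$. If $\int(y-\alpha)_+f(a,y)\,dy=\int(y-\beta)_+f(b,y)\,dy$, then*

$$I_b\big((y-\beta)_+^2\big)\ge I_a\big((y-\alpha)_+^2\big).$$

*The same statement holds with $(\alpha-y)_+$ and $(\beta-y)_+$ in place of $(y-\alpha)_+$ and $(y-\beta)_+$.*

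*Proof.* Let $\lambda>0$ be the common value of the two integrals, and put

$$G(s,\gamma)=\lambda\gamma+\frac12\int(y-\gamma)_+^2f(s,y)\,dy,\qquad F(s)=\min_\gamma G(s,\gamma).$$

The minimizer $\gamma_s$ is determined by $\int(y-\gamma_s)_+f(s,y)\,dy=\lambda$. Thus $\gamma_a=\alpha$ and $\gamma_b=\beta$.

Let $v$ be an integrable $C^1$ function on $(0,\lambda)$ with $v'>0$. Substitute $y=v(u)$, and use $\frac12qt_+^2\ge t-\frac1{2q}$ for $q>0$. For every $\gamma$ this gives

$$G(s,\gamma)\ge\int_0^\lambda\Big[v-\frac1{2f(s,v)\,v'}\Big]du. \tag{12}$$

Equality holds if $\gamma=\gamma_s$ and $v$ is defined by $\int_{\gamma_s}^{v(u)}(y-\gamma_s)f(s,y)\,dy=u$, because then $1/(f(s,v)v')=v-\gamma_s$. Hence $F(s)$ is the maximum over $v$ of the right side of (12).

The function $f^{-1/2}$ is positive and convex, so the integrand in (12) is jointly concave in $(s,v,v')$. It follows that $F$ is concave.

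Since $F\le G(\cdot,\beta)$ with equality at $b$, the number $\partial_sG(b,\beta)=-\frac12I_b((y-\beta)_+^2)$ is a supergradient of $F$ at $b$. The same reasoning applies at $a$. Supergradients of a concave function are nonincreasing, which proves the first claim. The second follows by reflecting $y$. ∎

We now combine the two comparisons.

**Lemma 8.** *Let $f$ be regular, $a<s_0<b$, and $\max\{p(a),p(b)\}\le\theta_2p(s_0)$. If $\alpha$ and $\beta$ satisfy (4), then*

$$I_b\big((y-\beta)^2\big)\ge I_a\big((y-\alpha)^2\big).$$

*Proof.* Write $f_a=f(a,\cdot)$ and $f_b=f(b,\cdot)$. By (4),

$$\Delta:=\int(y-\beta)_+f_b-\int(y-\alpha)_+f_a=\int(\beta-y)_+f_b-\int(\alpha-y)_+f_a.$$

The reflection $s\mapsto-s$ exchanges the two slices and preserves the claim, so we may assume that $\Delta\ge0$. If $\Delta=0$, we add the two inequalities of Lemma 7. If $\Delta>0$, we choose $\beta_1<\beta<\beta_2$ with

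$$\int(y-\beta_2)_+f_b=\int(y-\alpha)_+f_a,\qquad\int(\beta_1-y)_+f_b=\int(\alpha-y)_+f_a.$$

The Huber weight $R$ with these parameters satisfies $\int R'f_b=\Delta-\Delta=0$. By Lemmas 6 and 7,

$$I_b\big((y-\beta)^2\big)=2I_b(R)+I_b\big((y-\beta_2)_+^2\big)+I_b\big((\beta_1-y)_+^2\big)\ge I_a\big((y-\alpha)^2\big).\qquad∎$$

### 3.5 The main result

**Theorem 1.** *Let $\xi\in\mathcal C_\nu$ with $1<\nu\le\infty$, and let $\theta_1,\theta_2$ be given by (3). Let $D\subseteq\mathbb R^n$ be convex and $0<\epsilon<1$.*

(i) *If $\epsilon\le\tau_{\theta_1}(x^T\xi)$ for all nonzero $x\in D$, then the following set is convex:*

$$\{(b,x)\in\mathbb R\times D:\ \mathbb P(x^T\xi\le b)\ge1-\epsilon\}.$$

(ii) *If $\epsilon\le\min\{\tau_{\theta_2}(x^T\xi),\tau_{\theta_2}(-x^T\xi)\}$ for all nonzero $x\in D$, then the following set is convex:*

$$\{(a,b,x)\in\mathbb R^2\times D:\ \mathbb P(a\le x^T\xi\le b)\ge1-\epsilon\}.$$

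*Proof.* Let $Q(x)$ and $N(x,m)$ be the $(1-\epsilon)$-quantiles of $x^T\xi$ and $|x^T\xi-m|$. The supports of these variables are intervals or points. So their quantiles are unique, and are continuous in $\epsilon$ and under convergence in distribution.

The two sets are given by $Q(x)\le b$ and by $N(x,\frac{a+b}2)\le\frac{b-a}2$. It therefore suffices to prove convexity of $Q$, respectively $N$, along a segment $(x_t,m_t)$, $0\le t\le1$, with $x_0,x_1\in D$.

*Suppose that $x_0$ and $x_1$ are linearly independent.* By continuity in $\epsilon$, we may assume that the hypothesis holds strictly. The vector $(X_0,Y)=(x_0^T\xi,(x_1-x_0)^T\xi)$ belongs to $\mathcal C_\nu$. Let $V$ be its convex function.

Let $V_j$ be the convex $j$-Lipschitz function $\inf_{z'}\{V(z')+j|\cdot-z'|\}$, convolved with a smooth even probability kernel supported in the ball of radius $j^{-2}$. Then $V_j\to V$ pointwise, and for large $j$ the bounds of Lemma 1(c) hold uniformly. By dominated convergence, the corresponding normalized regular densities converge in $L^1$ to the density of $(X_0,Y)$.

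By Lemma 2 and compactness of $[0,1]$, the strict hypothesis holds along the whole segment for all large $j$. Convexity is preserved under pointwise limits, so we may assume that $(X_0,Y)$ has a regular density.

Fix $t_0\in(0,1)$ and put $X=X_0+t_0Y$. Then $(X,Y)$ has a regular density $f$. Let $s_0$ maximize the density $p$ of $X$. By the implicit function theorem, $Q(x_t)$ and $N(x_t,m_t)$ are $C^2$ in $t$.

In case (i), put $b(t)=Q(x_{t_0+t})$. Since $\mathbb P(X>b(0))=\epsilon<\tau_{\theta_1}(X)$, we have $b(0)>s_0$ and $p(b(0))<\theta_1p(s_0)$. By Lemma 3, the quadratic weight centered at $b'(0)$ is balanced. Lemmas 3 and 6 now give $b''(0)\ge0$.

In case (ii), let $a(t)$ and $b(t)$ be $m-N$ and $m+N$ evaluated at $t_0+t$. Each tail has probability at most $\epsilon$. Hence $a(0)<s_0<b(0)$, and $p<\theta_2p(s_0)$ at both endpoints. Lemmas 3 and 8 give $(p(a)+p(b))N''\ge0$.

*Suppose that $x_t=\lambda_tx$ for some $x\ne0$ and affine $\lambda_t$.* Put $X=x^T\xi$. By Lemma 1(b), the set $S=\{(a,b):\mathbb P(a\le X\le b)\ge1-\epsilon\}$ is convex. As in [20], so is the cone $\{(a,b,\lambda):\lambda>0,\ (a,b)/\lambda\in S\}$. Hence $N(\lambda x,m)$ is convex on $\{\lambda>0\}$, and likewise on $\{\lambda<0\}$. The function $Q(\lambda x)$ is linear on each of these sets. By continuity we are done unless $\lambda_t$ changes sign.

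In that case the hypothesis applies to both $X$ and $-X$, which forces $\epsilon<\frac12$. If $\mu$ is the median of $X$, then

$$Q(\lambda x)\ge\lambda\mu,\qquad N(\lambda x,m)\ge|m-\lambda\mu|,$$

with equality at $\lambda=0$. A continuous function on an interval that is convex on each side of a point, and has a convex minorant touching it there, is convex. This completes the proof. ∎

## 4 Thresholds for the violation probability

In this section we bound $\tau_\theta$ from below. Since $\tau_{\theta_1}\ge\tau_{\theta_2}$, a bound on $\tau_{\theta_2}$ in all directions covers both constraints.

### 4.1 Eventual convexity

**Corollary 1.** *Let $\xi\in\mathcal C_\nu$ with $\nu>1$. Suppose that the density of $\xi$ is continuous on $\mathbb R^n$, or that its support has no face of dimension $n-1$. Then there is $\epsilon_0>0$ such that (1) and (2) are convex for all $\epsilon\le\epsilon_0$.*

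*Proof.* The density is continuous off the boundary of its support. Under either assumption it is therefore continuous at almost every point of each hyperplane. By Lemma 1(c) and dominated convergence, $x^T\xi$ has a continuous density $p$ for every $x\ne0$. Then $p(r_\theta)=\theta M>0$, so $\tau_\theta(x^T\xi)>0$. By Lemma 2, this function of $x$ has a positive minimum on the unit sphere. Apply Theorem 1. ∎

In particular, every convex body without facets has a Dupin floating body for all small $\epsilon$. Leichtweiß [18] proved this for sufficiently smooth bodies.

Some assumption is needed in Corollary 1. For two independent standard exponential variables and small $t\ge0$, we have $Q(-1,t)=\log(1-\epsilon)+\log(1+t)$. This is strictly concave in $t$, whatever the value of $\epsilon$.

### 4.2 Thresholds independent of the dimension

**Corollary 2.** *Let $\mathcal F$ be a finite family of log-concave laws on $\mathbb R$ with continuous densities. There is $\epsilon_0>0$, depending only on $\mathcal F$, with the following property. If the components of $\xi$ are independent nondegenerate affine images of laws in $\mathcal F$, then (1) and (2) are convex for all $\epsilon\le\epsilon_0$.*

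*Proof.* We may standardize the laws in $\mathcal F$. If the claim fails, Theorem 1 yields sums $X_j=\sum_iw_{ji}Z_{ji}$ of independent variables with laws in $\mathcal F$ such that $\sum_iw_{ji}^2=1$ and $\tau_{1/e}(X_j)\to0$.

Standardized log-concave laws form a weakly compact set. Passing to a subsequence, $X_j$ converges to a standardized log-concave $X$, and $\max_i|w_{ji}|$ converges. If the latter limit is zero, then $X$ is Gaussian. Otherwise $X$ has an independent summand $wZ$ with $w\ne0$ and the law of $Z$ in $\mathcal F$. In both cases $X$ has a continuous density, so $\tau_{1/e}(X)>0$. This contradicts Lemma 2. ∎

**Corollary 3.** *Let $\xi$ have a log-concave density $e^{-V}\in W^{1,1}(\mathbb R^n)$, covariance matrix $\Sigma$, and finite Fisher information $J=\mathbb E[\nabla V\nabla V^T]$. Put $\kappa=\lambda_{\max}(\Sigma J)$. Then (1) and (2) are convex for $\epsilon\le1/(12e^2\kappa)$.*

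*Proof.* Let $X=x^T\xi$ have variance $\sigma^2>0$, and put $u=\Sigma x/\sigma^2$. Then $u^Tx=1$ and $u^TJu\le\kappa/\sigma^2$. Integration by parts gives $p(r)=\mathbb E[u^T\nabla V(\xi)\,\mathbf 1_{X>r}]$. By the Cauchy–Schwarz inequality at $r=r_\theta$,

$$\theta^2M^2\le\kappa\,\tau_\theta(X)/\sigma^2.$$

Every bounded density satisfies $M^2\sigma^2\ge\frac1{12}$. Hence $\tau_\theta(X)\ge\theta^2/(12\kappa)$. ∎

For independent components, $\kappa$ is the largest of the univariate values. For example, independent logistic components have $\kappa=\pi^2/9$, so $\epsilon\le0.01$ is covered in every dimension.

For right-skewed coefficients we obtain a larger threshold. Let $\Phi$ and $\varphi$ be the standard Gaussian distribution function and density.

**Corollary 4.** *Let $\xi$ be log-concave, and suppose that each $\xi_i$ is a convex function of a common Gaussian vector. Then (1) is convex on $\{x\ge0\}$ for*

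$$\epsilon\le1-\Phi\big(\sqrt{4-2\log3}\big)=0.089\ldots$$

*Proof.* For nonzero $x\ge0$, the variable $X=x^T\xi$ is a convex function of a Gaussian vector. By Ehrhard's inequality [8], $h(r)=\Phi^{-1}(\mathbb P(X\le r))$ is concave. We have $p=\varphi(h)h'$, and $h$ vanishes at the median $\mu$. So for $r\ge\mu$,

$$p(r)\le e^{-h(r)^2/2}p(\mu)\le e^{-h(r)^2/2}M.$$

Thus $h(r_\theta)\le\sqrt{2\log(1/\theta)}$. Take $\theta=3/e^2$ in Theorem 1(i). ∎

This applies to any mix of independent exponential, Erlang and Rayleigh variables, and Weibull variables of shape in $[1,2]$. For such risks, Value-at-Risk is subadditive on nonnegative portfolios at every confidence level of at least $91.1\%$. Bock, Diaconis, Huffer and Perlman [3] proved Schur-convexity results for the tails of weighted sums of i.i.d. gamma variables. Corollary 4 gives full convexity, and the marginals may differ.

We also obtain an exact result for a family of quadratic chance constraints, the other topic of [20].

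**Corollary 5.** *Let $Z\in\mathbb C^n$ be a standard circular complex Gaussian vector and let $\epsilon\le0.089$. Then the following set is convex:*

$$\{(A,k)\in\mathbb C^{m\times n}\times\mathbb R:\ \mathbb P(\|AZ\|_2^2\le k)\ge1-\epsilon\}.$$

*Proof.* The variable $\|AZ\|_2^2$ is distributed as $\lambda(A^*A)^T\xi$, where $\lambda(\cdot)$ is the vector of eigenvalues and the $\xi_i$ are independent standard exponentials. On $\mathbb R^n_+$, the function $Q$ is symmetric and nondecreasing, and it is convex by Corollary 4. So $S\mapsto Q(\lambda(S))$ is convex on positive semidefinite matrices [7], and nondecreasing in the semidefinite order. The map $A\mapsto A^*A$ is convex in that order, so the composition is convex. ∎

## 5 Limits of the convexity theorem

### 5.1 The constants and the tail index

**Theorem 2.** *Put $\theta^*=3/e^2$ for $\nu=\infty$, and $\theta^*=3\big(\frac{\nu-1}{\nu+1}\big)^{\nu+1}$ for $1\le\nu<\infty$. Both parts of Theorem 1 are false if $\theta_1$ and $\theta_2$ are replaced by any $\theta\in(\theta^*,1)$.*

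Thus $3/e^2$ is optimal, and the best two-sided log-concave constant lies in $[1/e,3/e^2]$. For $1<\nu<\infty$ our constant is within a factor $3$ of optimal. For $\nu=1$ no positive constant works.

*Proof.* Let $\xi\in\mathbb R^2$ have density proportional to $\phi(\xi_1+\xi_2)$ on $\{\xi\ge0,\ \xi_1+\xi_2\le r\}$, where

- for $\nu=\infty$ we take $\phi(s)=e^{-s}$ and $r=3$;
- for $\nu<\infty$ we take $\phi(s)=(1+s)^{-\nu-2}$ and $r=3/(\nu-1)$, with $r=\infty$ when $\nu=1$.

Then $X=\xi_1+\xi_2$ has density $p(s)\propto s\phi(s)$ on $(0,r)$. Direct computation gives $(s^2p)'>0$ on $(0,r)$ and $p(r-)/M=\theta^*$. In particular $\tau_\theta(\pm X)>0$.

Fix $\epsilon>0$ below both of these numbers, and put $x_t=(1+t,1-t)$. By Lemma 2, the modified hypotheses hold on $D=\{x_t:|t|\le t_0\}$ for small $t_0$.

We have $x_t^T\xi=X(1+tW)$, with $W$ uniform on $[-1,1]$ and independent of $X$. Let $b=Q(x_0)\in(0,r)$. The function

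$$\Pi(t)=\mathbb P(x_t^T\xi\le b)=\mathbb P\Big(X\le\frac b{1+tW}\Big)$$

satisfies $\Pi'(0)=0$ and $\Pi''(0)=\frac13(s^2p)'(b)>0$. So for small $t\ne0$ and $b'$ slightly below $b$, both points $(b',x_{\pm t})$ are feasible, while their midpoint is not. Taking $a=0$ gives the two-sided case. ∎

### 5.2 Symmetric distributions

By [16, 22], central symmetry and log-concavity make (1) convex for all $\epsilon\le\frac12$. One might expect the Gaussian theorem of [20] to extend in the same way. It does not.

**Theorem 3.** *There is a centrally symmetric log-concave $\xi\in\mathbb R^2$ for which (2) is nonconvex for every $\epsilon\in(0,\frac12]$.*

*Proof.* Let $\xi$ have density $f(u,y)\propto\exp(-\frac\eta2(y-\eta u)^2)$ on $[-1,1]^2$. As $\eta\to0$ we have $4f\to1$ uniformly. All limits below are taken as $\eta\to0$ and are uniform in $\epsilon$.

Put $x_t=(1,t-\epsilon)$ and $\Pi(t)=\mathbb P(a+\alpha t\le x_t^T\xi\le1)$. For $-1+\epsilon<a<-1+2\epsilon$ and small $t$,

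$$1-\Pi(t)=\int_{-1}^0\int_{1+(\epsilon-t)y}^1f\,du\,dy+\int_{-1}^1\int_{-1}^{a+\alpha t+(\epsilon-t)y}f\,du\,dy.$$

At $t=0$ this equals $(1+o(1))\big(\frac\epsilon8+\frac{1+a}2\big)$. So for small $\eta$ we can choose $a$ in the stated range with $\Pi(0)=1-\epsilon$. Next,

$$\Pi'(0)=-\int_{-1}^0y\,f(1+\epsilon y,y)\,dy-\int_{-1}^1(\alpha-y)f(a+\epsilon y,y)\,dy.$$

We choose $\alpha$ to make this zero, so that $\alpha\to\frac14$. Finally,

$$\Pi''(0)=\int_{-1}^0y^2\,\partial_uf(1+\epsilon y,y)\,dy-\int_{-1}^1(\alpha-y)^2\,\partial_uf(a+\epsilon y,y)\,dy.$$

Since $\partial_uf=\eta^2(y-\eta u)f$, we find

$$\frac{4\Pi''(0)}{\eta^2}\to\int_{-1}^0y^3\,dy-\int_{-1}^1(\tfrac14-y)^2y\,dy=\frac1{12}.$$

Fix $\eta$ small. For each $\epsilon$ and small $t\ne0$, we then have $\Pi(\pm t)>1-\epsilon=\Pi(0)$. After a slight increase of $a$, the points at $\pm t$ remain feasible and their midpoint is infeasible. ∎

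## 6 Conclusion

Linear chance constraints do not need symmetry to be convex. Within the log-concave class, and for convex measures of tail index greater than one, it is enough that the one-dimensional marginal densities fall by a fixed factor before the quantiles in question (Theorem 1). This extends the two-sided model of [20] to skewed, bounded and heavy-tailed uncertainty at small violation probabilities. Under this condition, a local minimizer of a convex objective subject to any number of such constraints is a global minimizer.

We have not determined the best two-sided constant, which lies between $0.367$ and $0.407$, or the best constants for finite $\nu$. We also do not know whether (2) is convex for all $\epsilon\le\frac12$ when the components of $\xi$ are independent, symmetric and log-concave. The example in Theorem 3 has dependent components.

## References

1. D. Bienstock, M. Chertkov, and S. Harnett, *Chance-constrained optimal power flow: risk-aware network control under uncertainty*, SIAM Review, 56 (2014), pp. 461–495.
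2. S. G. Bobkov, *Convex bodies and norms associated to convex measures*, Probab. Theory Related Fields, 147 (2010), pp. 303–332.
3. M. E. Bock, P. Diaconis, F. W. Huffer, and M. D. Perlman, *Inequalities for linear combinations of gamma random variables*, Canad. J. Statist., 15 (1987), pp. 387–395.
4. C. Borell, *Convex set functions in d-space*, Period. Math. Hungar., 6 (1975), pp. 111–136.
5. A. Charnes and W. W. Cooper, *Deterministic equivalents for optimizing and satisficing under chance constraints*, Oper. Res., 11 (1963), pp. 18–39.
6. J. Daníelsson, B. N. Jorgensen, G. Samorodnitsky, M. Sarma, and C. G. de Vries, *Fat tails, VaR and subadditivity*, J. Econometrics, 172 (2013), pp. 283–291.
7. C. Davis, *All convex invariant functions of Hermitian matrices*, Arch. Math., 8 (1957), pp. 276–278.
8. A. Ehrhard, *Symétrisation dans l'espace de Gauss*, Math. Scand., 53 (1983), pp. 281–301.
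9. M. Fradelizi and O. Guédon, *The extreme points of subsets of s-concave probabilities and a geometric localization theorem*, Discrete Comput. Geom., 31 (2004), pp. 327–335.
10. F. Gach and S. Hochgerner, *On the asymptotic shape of quantile surfaces*, arXiv:2609.31345, 2026.
11. C. Gouriéroux, J.-P. Laurent, and O. Scaillet, *Sensitivity analysis of values at risk*, J. Empirical Finance, 7 (2000), pp. 225–245.
12. B. Grechuk and M. Zabarankin, *Sharp Chebyshev inequalities for log-concave densities and distribution functions*, arXiv:2612.03524, 2026.
13. R. Henrion and C. Strugarek, *Convexity of chance constraints with independent random variables*, Comput. Optim. Appl., 41 (2008), pp. 263–276.
14. P. J. Huber, *Robust estimation of a location parameter*, Ann. Math. Statist., 35 (1964), pp. 73–101.
15. S. Kataoka, *A stochastic programming model*, Econometrica, 31 (1963), pp. 181–196.
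16. C. M. Lagoa, X. Li, and M. Sznaier, *Probabilistically constrained linear programs and risk-adjusted controller design*, SIAM J. Optim., 15 (2005), pp. 938–951.
17. Y. Laguel, W. van Ackooij, J. Malick, and G. M. Ramalho, *On the convexity of level-sets of probability functions*, arXiv:2102.04052, 2021.
18. K. Leichtweiß, *Zur Affinoberfläche konvexer Körper*, Manuscripta Math., 56 (1986), pp. 429–464.
19. L. Lovász and M. Simonovits, *Random walks in a convex body and an improved volume algorithm*, Random Structures Algorithms, 4 (1993), pp. 359–412.
20. M. Lubin, D. Bienstock, and J. P. Vielma, *Two-sided linear chance constraints and extensions*, arXiv:1507.01995, 2015.
21. R. J. McCann, *A convexity principle for interacting gases*, Adv. Math., 128 (1997), pp. 153–179.
22. M. Meyer and S. Reisner, *A geometric property of the boundary of symmetric convex bodies and convexity of flotation surfaces*, Geom. Dedicata, 37 (1991), pp. 327–337.
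23. S. Nagy, C. Schütt, and E. M. Werner, *Halfspace depth and floating body*, Stat. Surv., 13 (2019), pp. 52–118.
24. A. Prékopa, *Stochastic Programming*, Kluwer, 1995.
25. W. van Ackooij and J. Malick, *Eventual convexity of probability constraints with elliptical distributions*, Math. Program., 175 (2019), pp. 1–27.
26. W. Xie and S. Ahmed, *Distributionally robust chance constrained optimal power flow with renewables: a conic reformulation*, IEEE Trans. Power Syst., 33 (2018), pp. 1860–1867.
27. H. Zhang and A. Lisser, *Convexity of chance constraints for elliptical and skewed distributions with copula structures dependent on decision variables*, arXiv:2503.24153, 2025.
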